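\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title[Conic bundles in linear systems]{Stable rationality of conic bundles in large linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a very general conic bundle over a complex rational surface is stably rational, for discriminants moving in any very ample linear system of dimension at least $21$. The criterion fails in dimension $20$.
\end{abstract}

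\maketitle

\section{Introduction}
Let $S$ be a smooth projective rational surface over $\C$ and $D\subset S$ a smooth irreducible curve. By Artin and Mumford \cite{AM}, a nontrivial \'etale double cover of $D$ determines a birational class of conic bundles over $S$ with discriminant $D$. These threefolds are irrational whenever $|2K_S+D|\ne\emptyset$; this was a conjecture of Shokurov, recently proved in \cite{CKPZ}. Ahmadinezhad and Okada \cite[Conj.~1.6]{AO} predict that under the same condition, a conic bundle which is very general in moduli is not \emph{stably rational}, i.e., has no rational product with a projective space.

Hassett, Kresch, and Tschinkel \cite[Thm.~1]{HKT} approached stable rationality by the specialization method of Voisin \cite{voisin} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}. They let $D$ move in a linear system and consider a component of the space of covers. They prove that its very general point gives a stably irrational threefold, provided the component reaches an \'etale cover of a reducible nodal curve with smooth components, nontrivial over each of them. See \cite{AO,BB,HT} for variants and applications. This hypothesis has to be verified for each component, and a linear system need not have any reducible member. It also excludes plane quintics, where stable irrationality of the very general cubic threefold is a theorem of Engel, de Gaay Fortman, and Schreieder \cite{EFS}.

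We show that a lower bound on the dimension of the linear system, independent of the surface, can take the place of the hypothesis on degenerations.

\begin{theo}
\label{thm.main}
Let $\mathcal L$ be a very ample linear system, not necessarily complete, of dimension at least $21$ on a smooth projective rational surface $S$ over $\C$. Let $\mathcal M$ be any irreducible component of the space of nontrivial \'etale double covers of smooth curves $D\in\mathcal L$. The following are equivalent:
\begin{itemize}
\item[(i)] A very general point of $\mathcal M$ gives a stably rational conic bundle.
\item[(ii)] Every point of $\mathcal M$ gives a rational conic bundle.
\item[(iii)] $|2K_S+D|=\emptyset$.
\item[(iv)] $S$ carries a pencil of rational curves $C$ with $D\cdot C\le 3$.
\end{itemize}
When these conditions fail, the very general conic bundle has no Chow decomposition of the diagonal.
\end{theo}

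The bound $21$ is optimal. Plane quintics form a system of dimension $20$ which satisfies (iii) but not (iv). One of its two components gives rational threefolds (see \cite{prokhorov}), and the other violates (i) by \cite{EFS}.

For arbitrary linear systems we obtain the following.

\begin{theo}
\label{thm.general}
Let $\mathcal L$ be a linear system on $S$ of dimension at least $21$ with smooth irreducible general member. Suppose there is no pencil of rational curves on whose general member $\mathcal L$ cuts out a series of dimension at most $3$. Then a very general $D\in\mathcal L$ has an \'etale double cover whose conic bundle is not stably rational.
\end{theo}

The idea is to magnify $S$ at a very general point, with suitable weights, and to look for reducible curves in the limiting linear system. This is in the spirit of Nicaise and Ottem \cite{NO}, except that the limit is not ours to choose. Either it contains enough monomials, or it consists of solutions of a differential equation such as the heat equation, or $S$ is swept out by a pencil of space curves. For the heat equation and two of its relatives we find the reducible curves by reduction modulo $7$, $11$, or $13$; specialization to positive characteristic was used for stable rationality in \cite{CTP,totaro}.

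We do not settle the conjecture of \cite{AO} for systems of dimension at most $20$ or without very ampleness. Unlike \cite{HKT}, we work only in characteristic $0$.

\section{Background}
Throughout, $k$ is an algebraically closed field of characteristic different from $2$ with the cardinality of the continuum. There is an isomorphism $\overline{k((t))}\cong k$ over any countable subfield, and we use it to transport examples to $k$. A member of a linear system is \emph{very general} if it is a generic point over a countable algebraically closed field of definition.

\subsection{Brauer group}
\label{ss.brauer}
We consider only $2$-torsion classes in the Brauer group of the function field of a surface over $k$. Each is a quaternion symbol \cite[\S 5.7]{sarkisov} and has a residue, a square class, at each divisorial valuation. We use the following consequences of Tsen's theorem, purity, and \cite[Thm.~1]{AM}.
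\begin{itemize}
\item[(B1)] A class unramified at a divisorial valuation vanishes over the completion.
\item[(B2)] If all residues along curves through a smooth point $o$ are unramified at the places over $o$, then the class vanishes over the Henselization at $o$. It is then unramified at all divisorial valuations centered at $o$.
\item[(B3)] On a smooth projective rational surface, classes correspond bijectively to finite collections of residues along curves, with an even number of ramified places over each point.
\item[(B4)] For a smooth curve $C$, a class is determined by its residues along the curves in $C\times\A^1$.
\end{itemize}
For an integral curve $D$ on a rational surface, $H^1(D)$ will denote the cohomology with coefficients in $\F_2$ of its \emph{smooth projective model}. By (B2) and (B3), each $\eta\in H^1(D)$ determines a unique class $\alpha_\eta$ with residue $\eta$ along $D$ and no residue at any other divisorial valuation. Its conic is the generic fiber of the conic bundle attached to $\eta$.

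\subsection{Semistable curves}
Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$; we pass to finite extensions freely. A geometrically integral curve $D$ over $K$ has a semistable model which dominates any finitely many given models \cite{liu}. We take the components $Z$ of its special fiber to be smooth and let $\Gamma$ be the dual graph. A class $\eta\in H^1(D_{\bar K})$ is represented by a function which is a unit along $Z$, and so restricts to a square class $\eta_Z$ of $k(Z)$. We recall the standard description of $H^1$ (cf.\ \cite[Exp.~IX, \S 12]{SGA}).
\begin{itemize}
\item[(S1)] The collections $(\eta_Z)$ which occur are those that are unramified away from the nodes and ramify, at each node, on both branches or on neither. The ramified nodes form a cycle $\gamma(\eta)\in H_1(\Gamma,\F_2)$, and every cycle occurs.
\item[(S2)] The kernel of $\eta\mapsto(\eta_Z)$ is $H^1(\Gamma,\F_2)$. The cup product of an element $\delta$ of this kernel with $\eta$ is $\langle\delta,\eta\rangle=\delta(\gamma(\eta))$.
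\item[(S3)] If $\gamma(\eta)=\gamma(\eta')=0$, then $\langle\eta,\eta'\rangle=\sum_Z\langle\eta_Z,\eta'_Z\rangle$.
\end{itemize}

\subsection{Monodromy}
\label{ss.monodromy}
For $\mathcal L$ very ample on $S$, the vanishing cycles generate $H_1(D,\Z)$ and are conjugate up to sign. By Janssen's theorem \cite{janssen}, in the form \cite[Thm.~3]{beauville}, if six of them have intersection diagram $E_6$, then the monodromy group is either the symplectic group or the stabilizer of a quadratic refinement of the intersection form modulo $2$. We then say that the monodromy is \emph{large}. In this case, by Witt's theorem, there is a quadratic refinement $q$ of the cup product on $H^1(D)$ such that nonzero classes with the same value of $q$ are conjugate under monodromy.

\subsection{Algebraic cycles}
Let $T$ be a surface over $k$ and $\alpha\in\Br(k(T))[2]$. The conic of $\alpha$ spreads out to a smooth conic fibration $X\to T^\circ$ over a smooth open subset. We call $\alpha$ \emph{essential} if the class
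\[ \delta_X\in CH_0(X_{k(X)}) \]
of the generic point is nonzero, however small $T^\circ$ is. A smooth projective model of $X$ then has no Chow decomposition of the diagonal, so is not stably rational \cite[\S 1]{CTP}. The next statement combines the obstruction of \cite{AM} with an argument of Schreieder \cite{schreieder}.

\begin{prop}
\label{prop.AM}
Let $\alpha=\beta_1+\beta_2$, where $\beta_1$ and $\beta_2$ are nonzero and no divisorial valuation is ramified for both. Then $\alpha$ is essential.
\end{prop}

\begin{proof}
The kernel of $\Br(k(T))\to\Br(k(X))$ is generated by $\alpha$, so $\beta_1$ and $\beta_2$ have the same nonzero image $\beta$. Shrink $T^\circ$ so that $\beta\in\Br(X)$, and take a smooth projective compactification $\overline X$ \cite{CP}. The valuation of a boundary divisor $E$ restricts to a divisorial valuation of $k(T)$. By (B1), one of the $\beta_i$ vanishes over its completion. Hence $\beta$ is unramified along $E$ and restricts to zero in $\Br(k(E))$. So $\beta\in\Br(\overline X)$, and by Tsen's theorem it also vanishes at the remaining points of the boundary. If $\delta_X=0$, the generic point is rationally equivalent on $\overline X_{k(X)}$ to a cycle on the boundary. Pairing with $\beta$ gives $\beta=0$, a contradiction.
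\end{proof}

\section{Essential classes in families}
A \emph{degeneration} is a smooth separated $R$-scheme $\mathcal U$ of finite type whose geometric generic fiber is a rational surface and whose special fiber is $U=C\times\A^1$, for a smooth curve $C$. After extending $R$, a Brauer class $\alpha$ over $\bar K$ is a symbol $(f,g)$ of units at the generic point of $U$. It has the specialization $\spe(\alpha)=(\bar f,\bar g)$.

\begin{lemm}
\label{lem.sp}
If $\spe(\alpha)$ is essential, then so is $\alpha$.
\end{lemm}

\begin{proof}
Suppose $\alpha$ is not essential. Extend $R$ and shrink $\mathcal U$ around the generic point of $U$, so that $(f,g)$ defines a smooth conic fibration $\mathcal X\to\mathcal U$ with $\delta_{\mathcal X_K}=0$. Let $A$ be the local ring of $\mathcal X$ at the generic point of $\mathcal X_k$. The specialization map \cite[\S 20.3]{fulton} for $\mathcal X\times_RA$ sends $\delta_{\mathcal X_K}$ to $\delta_{\mathcal X_k}$, which therefore vanishes.
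\end{proof}

Let $D\subset\mathcal U_K$ be a geometrically integral curve whose closure $\mathcal D$ has \emph{reduced} special fiber $D_0$, and let $\eta\in H^1(D_{\bar K})$.

\begin{lemm}
\label{lem.residue}
The residue of $\spe(\alpha_\eta)$ along a curve $Z\subset U$ is $\eta_Z$ if $Z\subset D_0$, and zero otherwise.
\end{lemm}

\begin{proof}
After extending $R$, the only residue of $\alpha_\eta$ on $\mathcal U$ is $\eta$. Let $A$ be the local ring of $\mathcal U$ at the generic point of $Z$. If $Z\not\subset D_0$, then $\alpha_\eta\in\Br(A)$ by purity. Otherwise, let $f\in A$ define $\mathcal D$. As $D_0$ is reduced, after a further extension $\eta$ is represented by a unit $u\in A$, and $\alpha_\eta-(u,f)\in\Br(A)$. Now restrict to $U$.
\end{proof}

In view of \S\ref{ss.monodromy}, we call an integral curve $D$ on a rational surface \emph{obstructed} if every quadratic refinement $q$ of the cup product takes both values on the set of $\eta\in H^1(D)$ with $\alpha_\eta$ essential. This is a birational property of the pair.

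\begin{prop}
\label{prop.transfer}
In each of the following cases $D_{\bar K}$ is obstructed.
\begin{itemize}
\item[(i)] $C$ is rational and some component of $D_0$ is obstructed.
\item[(ii)] Some $\spe(\alpha_\eta)$ is essential, and the semistable reduction of $D$ has an irrational component other than those of $D_0$.
\end{itemize}
\end{prop}

\begin{proof}
For a component $Z$ of the semistable reduction, (S1) and (S3) give a linear isometric embedding $\iota\colon H^1(Z)\to H^1(D_{\bar K})$ such that $\iota(\theta)$ restricts to $\theta$ on $Z$ and to zero on the other components. In (i), take for $Z$ the obstructed component. Then $\spe(\alpha_{\iota(\theta)})=\alpha_\theta$ by Lemma \ref{lem.residue} and (B4), and we apply the hypothesis to $q\circ\iota$. In (ii), take for $Z$ the additional component. Then $\spe(\alpha_{\eta+\iota(\theta)})=\spe(\alpha_\eta)$, while $q(\eta+\iota(\theta))$ is not constant in $\theta$, since the cup product on $H^1(Z)$ is nonzero. Both cases now follow from Lemma \ref{lem.sp}.
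\end{proof}

A \emph{system} is a finite-dimensional space $V$ of sections of a line bundle on a smooth rational surface, with integral general member. It is \emph{good} if some reduced member has an obstructed component. Let $V$ be a system over $\C$, and embed a countable field of definition in $K$, with $\bar K\cong\C$. Given a degeneration of an open part of the surface, a \emph{limit} of $V$ is a space of sections on $U$ that are reductions of elements of $V_K$.

\begin{coro}
\label{cor.limit}
If a limit of $V$ is good, then the very general member of $V$ is obstructed.
\end{coro}

\begin{proof}
Lift the reduced member of the limit to $V_K$. Adding terms of high valuation, we make its coefficients algebraically independent over the field of definition. Now apply Proposition \ref{prop.transfer}(i).
\end{proof}

Two kinds of limits over $R=\C[[t]]$ will be used repeatedly.

\subsection{Limits at a point}
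Let $x,y$ be coordinates centered at a point $o$, with positive integer weights $(b,a)$, and put $\lambda=a/b$. The \emph{initial form} of a section is the part of lowest weight of its Taylor series. The span $V_\lambda\subset\C[x,y]$ of the initial forms has the same dimension as $V$. It is a limit: we may replace analytic coordinates by \'etale ones agreeing with them to high order, and adjoining $x/t^b$ and $y/t^a$ gives a degeneration with $U=\A^2$. The following is a version of the differentiation argument of \cite{EKL}.

\begin{lemm}
\label{lem.derivative}
Fix an analytic chart, and center its coordinates at a very general point $o$. Then every $V_\lambda$ is stable under $\partial_x$ and $\partial_y$.
\end{lemm}

\begin{proof}
Near a general point, the sections of weighted order at least $n$ at $o$ form a holomorphic vector bundle as $o$ varies. Let $f_o$ be a local section of it, and $\dot f_o\in V$ its derivative with respect to the first coordinate of $o$. Differentiating the vanishing conditions shows that $\dot f_o+\partial_xf_o$ has weighted order at least $n$. So the derivative of the weight $n$ part of $f_o$, if nonzero, is the initial form of $-\dot f_o$. The same applies to $y$.
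\end{proof}

\subsection{Limits along a pencil}
Resolve the base points of a pencil with integral general member. Let $C$ be a general fiber and $y$ a coordinate on $\PP^1$ vanishing there. Let $W_j$ consist of the restrictions to $C$ of $f/y^j$, for $f\in V$ vanishing to order at least $j$ along $C$. Adjoining $y/t$ gives the limit
\[ V_C=\bigoplus_j y^jW_j \]
on $C\times\A^1$, again of dimension $\dim V$. Differentiating a family of sections $(y-\tau)^{j+1}h_\tau$ with respect to $\tau$ shows that $W_{j+1}\subset W_j$.

\begin{lemm}
\label{lem.large}
Let $V$ define a very ample system on $S$. Suppose a quotient of two elements of some $V_\lambda$ or $V_C$ has an isolated critical point with value $0$, whose $3$-jet is zero or a cube. Then the monodromy is large.
\end{lemm}

\begin{proof}
In suitable coordinates, adding a small multiple of $x^3+y^4$ produces a singularity $E_6$. So the vanishing cycles of the critical point include an $E_6$ configuration. On a Milnor ball, the function is a uniform limit of quotients of elements of $V$, composed with the rescalings by small $t\in\C$. Perturb one of these quotients so that it defines a Lefschetz pencil. It is then a Morsification on the ball, so the vanishing cycles of the critical point become vanishing cycles of the pencil, with the same intersection numbers.
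\end{proof}

\section{Construction}
\subsection{Construction I: Loops on plane curves}
Let $V\subset k[x,y]$ be a system containing $1$, with smooth general member. Fix weights $(b,a)$ invertible in $k$, and form $V_\lambda$ at the origin; if $V$ is spanned by monomials, then $V_\lambda=V$. Let $f\in V_\lambda$ be squarefree, with zero set $Z(f)\subset\A^2$. A \emph{closed loop} on $Z(f)$ is either an irrational component, or a pair of components with two marked common points.

Suppose the part $f^+$ of highest weight of $f$ is squarefree, and is the initial form of a squarefree $g\in V$. The factors of $f^+$ index both the places at infinity of $Z(f)$ and the branches of $Z(g)$ at the origin. Given $g$, an \emph{open loop} is a chain of one or more distinct components of $Z(f)$, consecutive ones meeting at distinct marked points, together with two distinct places at infinity, one on the first component and one on the last. We require the two corresponding branches to lie in the same connected component of $Z(g)\smallsetminus\{0\}$.

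\begin{prop}
\label{prop.loops}
Suppose $Z(f)$ has two loops, the first of them closed, with no common component or marked point. Suppose also that
\begin{itemize}
\item[(H)] either $g$ is given and $Z(g)$ has an irrational component, or at some point and for some weights $f$ has an initial form $f_0$ such that the curve $f_0=1$ is irrational.
\end{itemize}
Then $V$ has an integral obstructed member.
\end{prop}

\begin{proof}
Let $n$ be the weight of $f^+$. Lift the weight $j$ part of $f$ to $g_j\in V$, with $g_n=g$ if $g$ is given. Define $D$ over $k((t))$ by
\[ \sum_j t^{n-j}g_j+ct^{n+1}=0, \]
with $c\in k$ general, adding general terms of high order in $t$ to make $D$ smooth and geometrically integral. The coordinates $x/t^b$, $y/t^a$ give a degeneration with $D_0=Z(f)$.

If $g$ is given, we enlarge this degeneration to the blow-up of the origin of $\A^2_R$ with weights $(b,a,1)$, as in \cite{hassett}. Since $f^+$ is squarefree, the special fiber of the closure of $D$ is the reduced union of the closure of $Z(f)$ and the strict transform of $Z(g)$, each place at infinity being attached to its branch. With or without $g$, the closure of $D$ has smooth generic fiber and reduced special fiber, so remains normal under extension of $R$. A semistable model dominating it thus has connected fibers over it.

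Consequently each loop, unless it is an irrational component, lifts to a cycle in $\Gamma$. Choose $\eta$ with $\gamma(\eta)$ the sum of these cycles. By (S1) we may take $\eta_Z\ne0$ when $Z$ is an irrational component serving as a loop, and $\eta_Z=0$ on the components of $Z(f)$ outside the loops. By (B3), the $\eta_Z$ on the first loop are the residues of a nonzero class $\beta_1$ on $\PP^2$. By (B2), it ramifies only along the components of that loop and over its marked points. By Lemma \ref{lem.residue} and (B2), the class $\spe(\alpha_\eta)-\beta_1$ is nonzero and unramified at all those valuations. So $\spe(\alpha_\eta)$ is essential, by Proposition \ref{prop.AM}.

Finally, (H) supplies the component needed in Proposition \ref{prop.transfer}(ii). In its second case, rescaling at the point in question gives a reduction $f_0=c'$ with $c'\ne0$.
\end{proof}

\begin{coro}
\label{cor.monomials}
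Each of the following sets of monomials spans a system with an integral obstructed member. The characteristic is $0$ unless stated otherwise.
\begin{itemize}
\item[(a)] $x^{2l}$ and $y^j$ $(j\le 6)$, with $l\ge2$; or $x^{2l}$ and $y^j$ $(j\le 4)$, with $l\ge3$.
\item[(b)] $x^4y^2$ and $y^j$ $(j\le4)$.
\item[(c)] $1,x,y,xy,xy^3,y^4,x^iy,x^{i+1}y$, with $i=4$, or with $i=p$ in characteristic $p\ge7$.
\item[(d)] $1$, $x^{l+1}$, $x^4$, and $xy^j$ $(j\le7)$, with $l\in\{1,2\}$.
\item[(e)] $x^5$ and $y^j$ $(j\le16)$; or $x^5y$ and $y^j$ $(j\le12)$.
\item[(f)] $x$, $x^5$, $y^j$ $(j\le7)$, and any one of $xy^2$, $x^2y$, $x^3$.
\end{itemize}
\end{coro}

\begin{proof}
The general members are smooth and integral by Bertini's theorem. We exhibit $f$, and $g$ where needed.

(a) Take $f=x^{2l}-(y^3+1)^2$, respectively $x^{2l}-(y^2+1)^2$. There are two irrational components, and (H) holds at a common point.

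(b) The same applies to $f=x^4y^2-(y^2+1)^2$.

(c) Take $f=xy(1+y^2+x^{i-1})$, with weights $(2,i-1)$, and
\[ g=y(xy^2+x^i+cy^3+c'x^{i+1}), \]
with $c,c'$ general. The second factor of $g$ is irreducible and nondegenerate for its Newton polygon. This polygon has the interior point $(3,1)$ if $i=4$, and $(2,2)$ if $i\ge7$, so (H) holds. The two components of $Z(g)$ meet at $(-1/c',0)$. So the axes form an open loop, and the third component of $Z(f)$ is irrational.

(d) Take $f=x(x^3+x^l-y^6-y^{2l})$, with weights $(2,1)$, and $g=x(x^3-y^6+y^7)$. The curves $x=0$ and $x=y^2$ form an open loop. The remaining factor of $f$ is quadratic in $x$, with discriminant $-3y^4-4$ or $(y^2+1)(1-3y^2)$, so has genus $1$. Condition (H) holds at the origin, with $f_0=x(x^l-y^{2l})$.

(e) Take $f=x^5-(y^3-1)^5$, with weights $(3,1)$, and $g=f^++y^{16}$. The five components all pass through three points, at which (H) holds. Two components and two of the points form a closed loop. Two other components and the third point form an open loop. For the second set, take $f=y(x^5-(y^2-1)^5)$, with weights $(2,1)$, and $g=f^++y^{12}$. The line $y=0$ now takes the place of the third point.

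(f) Put $\varphi=\frac{3+\sqrt5}{2}y^2+1$ and $Q=x^2-xy+\varphi$. Then
\[ Q\cdot\big(x^3+x^2y+(y^2-\varphi)x+y^3-2y\varphi\big)
=x^5-\sqrt5\,xy^2-x+\varphi(y^3-2y\varphi). \]
Adding a suitable multiple of $y$, respectively $x+y$, to the cubic factor trades the monomial $xy^2$ on the right for $x^2y$, respectively $x^3$. Let $f$ be the appropriate one of these three products. For weights $(1,1)$ we have $f^+=x^5+cy^5$ with $c\ne0$. The curve $g=f^++y^7=0$ is irreducible of genus $2$, and the conic $Q=0$ is an open loop. The cubic factor is a squarefree cubic form plus a nonzero linear form. It defines either a curve of genus $1$, or a line and a conic meeting in two points, hence a closed loop.
\end{proof}

\begin{prop}
\label{prop.staircase}
Let $V\subset\C[x,y]$ be stable under differentiation, of finite dimension at least $22$, and contain $x^4$ and $y^4$. Then $V$ is good.
\end{prop}

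\begin{proof}
By Corollary \ref{cor.limit} we may pass to a limit for general weights. Then $V$ is spanned by a set of monomials which is closed under taking divisors. If this set contains $x^6$, $y^6$, $x^4y^2$, or $x^2y^4$, we apply Corollary \ref{cor.monomials}(a) or (b). There are $24$ monomials divisible by none of these, so otherwise at most two of them are missing, and $xy^3,x^3y\in V$. If $x^5y$ or $xy^5$ is present, we apply (c). If not, $V$ is spanned by $x^3y^3$ and the polynomials of degree at most $5$. After substituting $x+y$ for $y$, a further limit contains $x^6$ and these polynomials, and (a) applies.
\end{proof}

\subsection{Construction II: Differential equations}
\begin{prop}
\label{prop.heat}
Let $V\subset\C[x,y]$ be stable under differentiation, of finite dimension at least $22$, and graded for coprime weights $(b,a)$ with $b<a$. Suppose $x^4,y^4\notin V$. Then $V$ is good, and has a member with an isolated singularity of multiplicity at least $4$.
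\end{prop}

\begin{proof}
Write $\xi=\partial_x$ and $\zeta=\partial_y$, and let $I\subset\C[\xi,\zeta]$ be the annihilator of $V$. In each weight, $I$ and $V$ are orthogonal complements. So $I$ contains homogeneous elements $P=\xi^4+\cdots$ and $Q=\zeta^4+\cdots$. Their greatest common divisor $G$ is a product of $s$ binomials $\xi^a-c\zeta^b$ with $c\ne0$, where $sa\le4$. The common kernel of coprime operators of weights $n$ and $n'$ has dimension $nn'/ab$. Since $G$ maps $V$ to the common kernel of $P/G$ and $Q/G$, we have
\begin{equation}
\label{eqn.kernel}
\dim(V\cap\ker G)\ge 22-(4-sa)(4-sb).
\end{equation}
In particular $s\ge1$.

By rescaling we may normalize one binomial to $\xi^a-\zeta^b$. Its kernel has the basis
\[ u_n=\sum_{bi+aj=n}\frac{x^iy^j}{i!\,j!}, \]
for $n$ in the semigroup $\Sigma$ generated by $a$ and $b$. If $u_n\notin V$, then $u_{n'}\notin V$ for all $n'\in n+\Sigma$, and the complement of $n+\Sigma$ in $\Sigma$ has $n$ elements. So $V$ contains $u_n$ for all $n<\dim(V\cap\ker(\xi^a-\zeta^b))$.

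\emph{Case $sa\le3$.} Here $s=1$. We choose a prime $p$ as follows.
\[
\begin{array}{c|ccc}
(a,b)&(2,1)&(3,1)&(3,2)\\ \hline
\text{bound \eqref{eqn.kernel}}&16&19&20\\
p&11&13&7\\
b(p+1)+a&14&17&19
\end{array}
\]
Thus $V$ contains the $u_n$ with $n\le b(p+1)+a$, which span a system defined over $\Q$. Let $k$ have characteristic $p$, let $R=W(k)[\tau]$ with $\tau^{2p}=p$, and substitute $\tau x$ for $x$. All terms that occur have $i<2p$ and $j<p$. So the coefficient of $x^iy^j$ has valuation $i$ if $i<p$, and $i-2p$ if $i\ge p$. Suitably scaled, $u_n$ therefore reduces to a monomial: the one with least $i\ge p$ if there is one, and the one with least $i$ otherwise. As $4a<bp$ and $a\ge2$, we obtain all monomials of Corollary \ref{cor.monomials}(c). So $V$ is good, by Corollary \ref{cor.limit}.

Moreover, $u_{4a}$ and $u_{bp}$ reduce to $y^4$ and $x^p$, so they are coprime. Both have multiplicity at least $4$ at the origin, and a general linear combination has an isolated singularity there.

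\emph{Case $sa=4$.} Now $G=P$. If $a=4$, then $V$ contains all solutions of $Pu=0$ of weight at most $21$. If $a=2$, we may assume that it contains all solutions of weight at most $9$. Indeed, otherwise $I$ has a homogeneous element of weight at most $9$ which is not divisible by $P$. It is not coprime to $P$, since $22>4\cdot9/2$. So the common factor is a single binomial. As in \eqref{eqn.kernel}, its kernel meets $V$ in dimension at least $22-7=15$, which suffices for the previous case.

For $i\le3$, let $u_{ij}$ be the solution of $Pu=0$ congruent to $x^iy^j$ modulo $x^4$. Then $u_{31},u_{32},u_{33},u_{14}\in V$. We apply Proposition \ref{prop.loops} with the new weights $(3,2)$. The limit $V_{2/3}$ is spanned by at least $22$ monomials $x^iy^j$ with $i\le 3$ and is stable under differentiation. It therefore contains $xy^5$ or $y^6$.

Let $V'\subset V$ consist of the elements of new weighted order at least $11$, and let $g\in V'$ be general. Its initial form is $xy(cx^2+c'y^3)$, with $c,c'$ general. Take
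\[ f=xy(cx^2+c'y^3+x+y). \]
The cubic has genus $1$, and (H) holds at the origin. We claim that $g$ is squarefree and $Z(g)\smallsetminus\{0\}$ is connected. Then the axes form an open loop, and $g$ is also the required singular member.

The initial forms $x^3y$, $x^3y^2$, $xy^4$ show that $V'$ is not composed with a pencil. So the moving part $M$ of $Z(g)$ is integral. The fixed part is homogeneous for the old weights, and its initial form divides $xy$. It therefore divides $xY$, where $Y=y$ or, if $b=1$, possibly $Y=y+c''x^a$. If $x$ is fixed, then $y^6\notin V_{2/3}$, so $xy^5\in V_{2/3}$. Hence $(g/x)(0,y)$ has a nonzero root, which lies on $M$.

Suppose $Y$ is fixed and meets $M$ only at the origin. Then the restriction of $g/Y$ to $Y=0$ is a monomial in $x$. Since $u_{31}$ contributes a nonzero monomial, $Y^2$ divides the elements $u_{32}$ and $u_{33}$, which have other weights. As $\partial_yu_{33}=3u_{32}$, it follows that $u_{33}=x^3Y^3$. So $P$ annihilates $x^3Y^j$ for $j\le3$. This is impossible for $Y=y$, since $P$ involves one of $\zeta,\zeta^2,\zeta^3$. Otherwise rescale so that $Y=y+x^a$, and evaluate at $y=0$. For $P=\xi^4+c_1\zeta$ we get $840+c_1=7920+2c_1=0$. For $P=\xi^4+c_1\xi^2\zeta+c_2\zeta^2$ we get
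\[ 120+6c_1=840+40c_1+2c_2=3024+126c_1+6c_2=0. \]
Both systems are inconsistent, which proves the claim.
\end{proof}

\subsection{Construction III: Parallel sections}
\begin{lemm}
\label{lem.sheets}
Suppose that in a degeneration, $D_0\subset C\times\A^1$ is a reduced union of $n\ge3$ constant sections $Z_i=\{z=c_i\}$. Write $\eta_i=\eta_{Z_i}$. Assume that $\eta_1=\eta_2\ne0$, that $\eta_3\ne0$, and that no $\eta_i$ with $i\ge3$ ramifies at a place of $k(C)$ where $\eta_1$ does. Then $\spe(\alpha_\eta)$ is essential. In particular, if $C$ is irrational and $n\ge4$, then $D$ is obstructed.
\end{lemm}

\begin{proof}
By Lemma \ref{lem.residue} and (B4), $\spe(\alpha_\eta)$ is the sum of
\[ \beta_1=\Big(\eta_1,\frac{z-c_1}{z-c_2}\Big)\qquad\text{and}\qquad
\beta_2=\sum_{i\ge3}(\eta_i,z-c_i). \]
Among valuations trivial on $k(C)$, the class $\beta_1$ ramifies only at $Z_1$ and $Z_2$, where $\beta_2$ does not. Over the completion of $k(C)$ at any place, one of the two classes vanishes. So Proposition \ref{prop.AM} applies. For the last statement take all $\eta_i$ unramified; by (S1) and (S3), varying $\eta_4$ gives both values of $q$.
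\end{proof}

\begin{prop}
\label{prop.sheets}
Let $D$ be defined over $\C((t))$ by a polynomial $\Phi(s,x)$ with coefficients in $\C[t]$, of degree $e\ge4$ in $x$ and with no factor depending on $s$ alone. Suppose that:
\begin{itemize}
\item[(i)] For an open $C\subset\A^1_s$, some degeneration of the plane has $D_0\subset C\times\A^1$ equal to a reduced union of at least three constant sections.
\item[(ii)] For four distinct $s_j\in\C$, some substitution $s=s_j+t^{\nu_j}\rho$, with $\nu_j\in\Q_{>0}$, gives a polynomial whose lowest term in $t$ is irreducible over $\C(\rho)$ of degree $e$ in $x$.
\end{itemize}
Then $D$ is geometrically integral and obstructed.
\end{prop}

\begin{proof}
By (ii), $\Phi$ is irreducible over the fraction field of $R[[s-s_j]]$ for each $R=\C[[t^{1/N}]]$. So $D$ is geometrically integral. Take a semistable model on which $s$ defines a morphism to $\PP^1_R$. Its base change to $R[[s-s_j]]$ is irreducible and proper over this complete local ring. Hence the fiber $T_j$ of the special fiber over $s_j$ is connected.

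Let $Z_1,Z_2,Z_3$ be three of the sections. Since $e\ge4$, a fourth component $Z_4$ dominates $\PP^1$. Each $Z_i$ meets each $T_j$. Joining $Z_1$ to $Z_2$ through $T_1$ and $T_2$, and $Z_3$ to $Z_4$ through $T_3$ and $T_4$, we get a cycle $\gamma$ in $\Gamma$. A square class on $\PP^1$ is determined by its ramification, so every $\eta$ with $\gamma(\eta)=\gamma$ satisfies the assumptions of Lemma \ref{lem.sheets}.

If $q$ is constant on these $\eta$, then $q(\delta)=\delta(\gamma)$ for all $\delta\in H^1(\Gamma,\F_2)$, by (S2). This holds for at most one $\gamma$, and reordering the $s_j$ produces another.
\end{proof}

\subsection{Construction IV: Pencils of space curves}
\begin{prop}
\label{prop.space}
Let $C\subset\PP^3$ be a smooth rational curve of degree $e\ge4$, and $W_0$ the four-dimensional space of linear forms. Let $W_0\supset\dots\supset W_m\ne0$ have dimensions $d_j$, with $\sum d_j\ge22$. Then the system $\bigoplus y^jW_j$ on $C\times\A^1$ is good.
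\end{prop}

\begin{proof}
Suppose not. Let $x$ be a coordinate on $C$ vanishing at a point $c$. Substituting $tx$ for $x$ gives a limit spanned by the $x^iy^j$, where $i$ is a vanishing order of $W_j$ at $c$. The orders of $W_0$ are $0,1,e_2,e_3$. By Pl\"ucker's formula, the weights $e_2+e_3-5$ of the points of $C$ add up to $4(e-3)$.

We may invert $x$ in Corollary \ref{cor.monomials}(a), and multiplying a member by $x$ keeps it reduced. With Corollary \ref{cor.limit} this gives:
\begin{itemize}
\item[($*$)] Let $i$ and $i'$ be orders of $W_0$ and $W_j$ at one point, with $\min(i,i')\le1$ and $i-i'$ even. Then $|i-i'|<4$ if $j=6$, and $|i-i'|<6$ if $j=4$.
\end{itemize}
In particular, nonzero elements of $W_6$ have zeros of order at most $3$. Below, $h\in W_0$ is general.

\emph{Step 1: nonzero elements of $W_4$ have at most three distinct zeros.} Otherwise, let $w$ have four, and apply Proposition \ref{prop.sheets} to $w(s)v(y)+th(s)$, where $s$ is a coordinate on $C$ and $v$ is a squarefree quartic. At a zero of order $l$, we take $\nu_j=1/l$ and obtain $c_1\rho^lv(y)+c_2$ with $c_1c_2\ne0$, which is irreducible.

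A general plane through a given point meets $C$ in $e$ distinct points. So $d_4\le2$, and $m\ge6$. If $d_4=2$, let the pencil $W_4$ have $n$ distinct base points and moving part of degree $n'$. Then
\begin{equation}
\label{eqn.pencil}
n+n'\le3.
\end{equation}

\emph{Step 2: $d_6=1$.} Otherwise $W_6=W_4$ is a pencil. Its base points have multiplicity at most $2$, as no member has a fourfold zero. By \eqref{eqn.pencil}, there are at most two of them, one is double, and either $e=4$, or $e=5$ and $n'=1$. A double base point has weight at most $e-3$, and any point has weight at most $2(e-3)$. So $e_3\ge4$ at some point outside the base locus. There $W_6$ has the order $0$, and also the order $1$ if $e_3=5$. This contradicts ($*$).

It follows that $m\ge7$. Let $w$ span $W_m$. A zero of $w$ of order $l\in\{2,3\}$ has weight at most $e+l-5$. If there are $n''$ such zeros, with $1\le n''\le3$, their total weight is at most $n''(e-5)+e<4(e-3)$. Hence there is a point $c$ with $e_3\ge4$ at which $w$ has order $\epsilon\le1$. By ($*$), $e_3-\epsilon$ is odd. Three cases remain.

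\emph{Step 3: $(e_3,\epsilon)=(4,1)$.} Corollary \ref{cor.monomials}(d) applies to the limit at $c$.

\emph{Step 4: $(e_3,\epsilon)=(5,0)$.} By ($*$), $e_2\le3$. By Corollary \ref{cor.monomials}(f), the limit contains none of $xy^2$, $x^2y$, $x^3$. So it is spanned by the $y^j$ with $j\le m$, the $x^5y^j$ with $j\le\mu$ for some $\mu\le5$, and at most three further monomials $x,xy,x^2$. Thus $m+\mu\ge17$, and Corollary \ref{cor.monomials}(e) applies.

\emph{Step 5: $e_3\ge6$.} Suppose $d_4=2$. As $w\in W_4$, the base points have multiplicity at most $3$. Then \eqref{eqn.pencil} and $e\ge6$ force $n'=1$, with two base points, both multiple. So $W_4$ has the orders $0$ and $1$ at $c$, contradicting ($*$). Hence $d_4=1$. Let $\mu\le3$ be maximal with $d_\mu=4$. From
\[ 22\le4(\mu+1)+3(3-\mu)+(m-3) \]
we get $m\ge12-\mu$.

The section $w$ has a triple zero, since otherwise $e=e_3=6$ and $\epsilon=0$. Put this zero at $x=0$. Choose polynomials $v$ and $\varphi$ of degrees $\mu$ and $4-\mu$ with $v\varphi$ squarefree, and consider the member
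\[ \Phi=v(y)\varphi(y)^3w(x)+t^3(v(y)+t)h(x). \]
We apply Proposition \ref{prop.sheets} with $s=y$. Over $v\varphi\ne0$, the substitution $x=tz/\varphi(y)$ gives a reduction $z^3=\mathrm{const}\ne0$. At a root of $\varphi$ we take $\nu_j=1$, and at a root of $v$ we take $\nu_j=4$. The lowest terms have the form $c_1\rho^3w+c_2h$ and $c_1\rho w+c_2h$, which are irreducible of degree $e$. So the system is good after all.
\end{proof}

The smoothness assumption in Proposition \ref{prop.space} will be supplied by the next lemma.

\begin{lemm}
\label{lem.smooth}
Let $S\subset\PP^r$ be a smooth nondegenerate rational surface, with $r\ge21$. Let $C$ be the general member of a pencil, and suppose it is integral. If $C$ spans at most a plane, or is rational and spans a $\PP^3$, then $C$ is smooth.
\end{lemm}

\begin{proof}
Otherwise $C$ is singular at a base point, and its span contains the tangent plane $\Pi$ of $S$ at that point. As $C\not\subset\Pi$, the curve is not planar, and projection from $\Pi$ contracts it. So the hyperplane class is
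\[ L=B+nC,\qquad n\ge r-3\ge18, \]
where $B$ is the divisorial part of $S\cap\Pi$. Put $e=LC$ and $K=K_S$. Since $C^2>0$, we have $e\ge BC+n$.

The scheme $B$ is empty or a plane curve of degree $\beta=LB$. We claim that $\beta\le e$. This is clear if $BC\ge\beta-1$. If $BC\le\beta-2$, then $B\cap C$ imposes independent conditions on forms of degree $\beta-3$, so $h^0(\mathcal O_B(C))=1$ by Riemann--Roch. Some member of the pencil then contains $B$, and again $\beta\le e$. Since $KC<0$, adjunction gives
\[ KL\le KB=\beta(\beta-4)+nBC\le2e^2. \]

The spans of the members of the pencil form a bundle $Y=\PP(\mathcal O^3\oplus\mathcal O(n))$ over $\PP^1$, with fiber class $F$. The total space $S'\subset S\times\PP^1$ of the pencil is a divisor of class $C+F$, and is regularly embedded in $Y$. Its class in $Y$ has square $2eL^2-ne^2$. Its normal bundle has total Chern class
\[ (1+L)^3(1+L-nF)(1+C+F)\,c(T_S)^{-1}. \]
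The self-intersection formula \cite[Cor.~6.3]{fulton} therefore reads
\[ (e-3)(2L^2-ne)=K^2-c_2(S)+4KL+8e+2KC-n(KC+C^2). \]
Here $L^2\ge ne$, $K^2-c_2(S)\le6$, and $KC+C^2\ge0$ because $C$ is singular. We obtain $18e(e-3)\le8e^2+8e+6$, which is false for $e\ge18$.
\end{proof}

\section{Proof of the main theorems}
Let $V$ be the space of sections defining $\mathcal L$, so that $\dim V\ge22$. We assume either the hypothesis of Theorem \ref{thm.general}, or that $\mathcal L$ is very ample and condition (iv) of Theorem \ref{thm.main} fails. We will show that the very general member of $\mathcal L$ is obstructed, and that in the very ample case the monodromy is large.

At a very general point, $V_1$ is stable under differentiation by Lemma \ref{lem.derivative}, and its annihilator has colength at least $22$. The annihilator thus does not contain two coprime quartics. So its quartics have a common zero, which means that $V_1$ contains the fourth power of a linear form. This is a constructible condition on the projectivized cotangent bundle. Hence on some analytic open set the linear form can be chosen holomorphically. Integrating the resulting line field, we obtain a chart such that $y^4\in V_1$ at each of its points.

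Fix a very general point of the chart. If some $V_\lambda$ contains both $x^4$ and $y^4$, we conclude by Proposition \ref{prop.staircase}, Corollary \ref{cor.limit}, and Lemma \ref{lem.large} applied to $x^4+y^4$. We assume from now on that this does not happen, in this or any other chart. Put
\[ \lambda_0=\sup\{\lambda : y^4\in V_\lambda\}. \]
A section with term $y^4$ has initial form $y^4$ exactly when $\lambda<i/(4-j)$ for each of its terms $x^iy^j$ with $j<4$. These sections form a decreasing family of affine subspaces of $V$ as $\lambda$ grows. So a single section works for all $\lambda<\lambda_0$. It follows that $\lambda_0>1$, and that if $\lambda_0$ is finite, it is rational and $y^4\notin V_{\lambda_0}$. In that case also $x^4\notin V_{\lambda_0}$, as otherwise $x^4$ would persist for slightly smaller $\lambda$. We then conclude by Proposition \ref{prop.heat}, Corollary \ref{cor.limit}, and Lemma \ref{lem.large}.

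It remains to treat the case that $\lambda_0=\infty$ at every very general point. Then some section is divisible by $y^4$, so the leaf $y=0$ lies on an integral algebraic curve $C$, and some member of $\mathcal L$ contains $4C$. The restriction of $V$ to $C$ has dimension at most $4$. Indeed, otherwise some $f(x,0)$ has order $i\ge4$, so that $x^i$, and hence $x^4$, lies in $V_\lambda$ for $\lambda>i$.

There are infinitely many such curves $C$, of bounded degree. Both properties are constructible, so they hold at the general point of some irreducible curve $T$ in a complete linear system on $S$. If $T$ were not a line, two of its members would pass through a general point. They would define two distinct local foliations, which are transverse at a general point. In the corresponding chart $V$ would have sections divisible by $x^4$ and by $y^4$, and Lemma \ref{lem.derivative} would give $x^4,y^4\in V_1$. We have excluded this, so $T$ is a pencil. In the limit $V_C$ we have $\dim W_0\le4$, and we may fix a nonzero $w\in W_4$.

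Suppose $C$ is irrational. Let $v$ be a squarefree quartic, and lift $v(y)w$ to a very general member of $V$, as in Corollary \ref{cor.limit}. Lemma \ref{lem.sheets}, applied over the complement of the zeros of $w$, shows that this member is obstructed. This completes the proof of Theorem \ref{thm.general}, where $C$ cannot be rational.

Suppose $\mathcal L$ is very ample and $C$ is rational. Then $C$ has degree at least $4$, since (iv) fails, and is smooth by Lemma \ref{lem.smooth}. So it spans a $\PP^3$, and we apply Proposition \ref{prop.space} and Corollary \ref{cor.limit}.

For the monodromy in these last two cases, with $\mathcal L$ very ample, we apply Lemma \ref{lem.large} to $h/w+y^4$. We need $h\in W_0$ vanishing to order at least $3$ at a point where $w\ne0$. If $\dim W_0=4$, a general point will do. Otherwise $C$ is a smooth plane curve of degree $e\ge3$, by Lemma \ref{lem.smooth}. Its flexes have total weight $3e(e-2)$, and each has weight at most $e-2$, so they do not all lie on the line $w=0$.

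We can now finish the proof of Theorem \ref{thm.main}. Suppose (iv) fails, let $D$ be very general, and take $q$ as in \S\ref{ss.monodromy}. The fiber of $\mathcal M$ over $D$ contains all nonzero classes with a certain value of $q$. Since $D$ is obstructed and $\alpha_0$ is not essential, this fiber contains an $\eta$ with $\alpha_\eta$ essential. Any two very general points of $\mathcal M$ are conjugate under an automorphism of $\C$. So their conic bundles have no Chow decomposition of the diagonal. This proves (i) $\Rightarrow$ (iv) and the last assertion.

The other implications are classical; cf.\ \cite{prokhorov}. Under (iv), the threefold is birational to a conic bundle surface over $\C(\PP^1)$ with at most three degenerate fibers. Such a surface is rational over this field, so (iv) $\Rightarrow$ (ii) $\Rightarrow$ (i). Also (iv) $\Rightarrow$ (iii), since $C$ is nef and $(2K_S+D)\cdot C<0$.

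Finally, assume (iii). Successively contract the $(-1)$-curves $E$ with $D\cdot E\le1$. This preserves (iii), the smoothness of $D$, and the bound $\dim|D|\ge21$. The divisor $K_S+D$ is effective because $D$ has positive genus. If $M=2K_S+D$ were nef, then $K_S+D$ would be nontrivial, and
\[ h^0(M)\ge1+\tfrac12M\cdot(K_S+D)\ge1, \]
contrary to (iii). By the cone theorem, either $S$ has a ruling whose fibers meet $D$ at most three times, or $D$ is a plane curve of degree at most $5$. The latter is excluded by $\dim|D|\ge21$, so (iv) holds. \qed

\end{document}
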